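\documentclass[11pt]{amsart}
\usepackage{geometry, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Klin}{K_{\mathrm{lin}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Semilinear and Stable Reducts of Algebraically Closed Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the reducts of an algebraically closed valued field $K$ of residue characteristic zero that keep the $K$-vector space structure. We prove that such a reduct is the pure field, or defines multiplication on the residue field, or defines only semilinear sets. The last case occurs exactly when no infinite field is interpretable.

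We also show that exactly six of these reducts are stable, and that every other one can compare absolute values on an annulus. The semilinear reducts that can compare all absolute values are classified by the structure they induce on the value group.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about structures that lie between a field and its underlying vector space. Let $K$ be a field, possibly with an order or a valuation. A structure $\M$ on $K$ is an \emph{additive reduct} if its relations are definable in $K$, and if it defines addition and every scalar map $x\mapsto\lambda x$. Parameters are always allowed, and structures with the same definable sets are identified. Marker and Pillay \cite{MP} proved that a pure algebraically closed field of characteristic zero has only two additive reducts: every non-linear constructible set defines multiplication. For real closed fields there is also a finite list \cite{PSS,MPP,Pe,AP}. We take up the same question in the presence of a valuation.

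Throughout, $K$ is an algebraically closed, non-trivially valued field of residue characteristic zero. We write the valuation multiplicatively as $|\cdot|$, with value group $\Gamma$, valuation ring $\Oo$, maximal ideal $\mm$ and residue field $k$. The following objects will appear in our results. The smallest additive reduct is the vector space $\V=(K,+,(\lambda\cdot)_{\lambda\in K})$. Multiplication on the residue field is given by the relation
\[\mu=\{(x,y,z)\in\Oo^3\mid xy-z\in\mm\},\]
from which both $\Oo$ and $\mm$ can be defined. For $r>1$ in $\Gamma$, comparison on an annulus is the relation
\[D_r=\{(x,y)\in K^2\mid |x|\leqslant|y|,\ 1\leqslant|y|\leqslant r\}.\]
Finally, a subset of $K^n$ is \emph{semilinear} if it is a Boolean combination of sets
\[\{x\in K^n\mid |f(x)|\leqslant|g(x)|\},\]
where $f$ and $g$ are products of polynomials of degree at most one. We write $\Klin$ for the additive reduct generated by the semilinear sets.

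Two extreme cases are well understood. Haskell and Macpherson \cite{HM} showed that there is no structure strictly between the pure field and the valued field. Kowalski and Randriambololona \cite{KR} extended the theorem of Marker and Pillay to \emph{strongly minimal} reducts containing addition. Their result has been generalized to other groups and to positive characteristic \cite{HOP}, and then to all strongly minimal structures definable in an algebraically closed valued field \cite{CHY}. These theorems do not describe the reducts that define a ball but not multiplication, and we know of no earlier classification of such reducts. (The reference list of \cite{KR} mentions a text entitled \emph{Additive reducts of algebraically closed valued fields}, which we have not seen.) On the linear side, quantifier elimination for $\mathbb{C}_p$ as a valued vector space is proved in \cite{GMTY}; the word `semilinear' has a narrower meaning there, as products are not allowed. For weak $p$-adic structures, see \cite{CL}.

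Our first result is a Marker--Pillay theorem without any minimality assumption.
\begin{theorem}\label{thm:tri}
For every additive reduct $\M$ of $K$, exactly one of the following holds.
\begin{enumerate}
\item Every set definable in $\M$ is semilinear.
\item $\M$ defines $\mu$.
\item $\M$ is the pure field $(K,+,\cdot)$.
\end{enumerate}
Moreover, $(1)$ holds if and only if $\M$ interprets no infinite field.
\end{theorem}
\noindent In particular, $\Klin$ is the largest additive reduct that interprets no infinite field.

In Section \ref{sec:stable} we determine all stable additive reducts.
\begin{theorem}\label{thm:six}
There are exactly six stable additive reducts of $K$:
\[\V,\quad (\V,\Oo),\quad (\V,\mm),\quad (\V,\Oo,\mm),\quad (\V,\mu),\quad (K,+,\cdot).\]
Every other additive reduct defines $D_r$ for some $r>1$.
\end{theorem}

Both theorems come from one principle, proved in Section \ref{sec:centers}: under suitable hypotheses on $\M$, the balls in a definable family have centers that are piecewise affine functions of the parameters. In Section \ref{sec:compare} we classify the semilinear reducts that define $|x|\leqslant|y|$. There are at least continuum many, in contrast with the real case. We do not classify the unstable reducts that define $\mu$, nor the unstable semilinear reducts that compare absolute values only partially.

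\subsection{Preliminaries}
A \emph{central ball} is one of the subgroups $\{0\}$, $\rho\Oo=\{x\mid |x|\leqslant\rho\}$, $\rho\mm=\{x\mid|x|<\rho\}$, or the whole field. A \emph{ball} is a coset of a central ball. Points count as closed balls of radius $0$. If $\beta$ is an open ball, $\beta^+$ denotes the closed ball of the same radius that contains it; otherwise $\beta^+=\beta$.

Fix a monster model $U$ of the theory of the valued field $K$. We name all elements of $K$ and interpret the relations of $\M$ in $U$ by the same formulas, so that $U$ is also a monster model for $\M$. Unless another structure is mentioned, \emph{definable sets, types and automorphisms refer to $\M$}. We write $a\equiv_c b$ if $a$ and $b$ have the same type over $c$. Automorphisms of the valued field $U$ over $K$ are called \emph{field automorphisms}; they are automorphisms of $\M$. For $a\in U^n$, put $\spn a=K+Ka_1+\dots+Ka_n$. Nonzero elements $u_i\in U$ are \emph{orthogonal} if $|\sum\lambda_iu_i|=\max|\lambda_iu_i|$ for all $\lambda_i\in K$.

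We use the following standard facts about the valued field.
\begin{enumerate}
\item[(F1)] Its theory eliminates quantifiers, so every extension of models is elementary. Every definable subset of the line is a Boolean combination of balls \cite{Ho}.
\item[(F2)] The residue field is a pure field and the value group is a pure ordered group, and both are stably embedded \cite{HHM}. In particular, tuples of residues with the same field type over $k$ are conjugate under a field automorphism. So are tuples of values with the same ordered group type over $\Gamma$.
\item[(F3)] $K$ has a maximal immediate extension, and this is a Hahn field $k((\Gamma))$ \cite{Ka}. We write its elements as $\sum c_\gamma t_\gamma$, where $t_\gamma t_\delta=t_{\gamma\delta}$ and $|t_\gamma|=\gamma$. If $K$ is maximal, then every $\spn a$ has an orthogonal basis containing $1$, and every $x\in U$ has a nearest point in $\spn a$ \cite[Chapter 12]{HHM}.
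\item[(F4)] Let $\rv:U^\times\to RV=U^\times/(1+\mm)$ be the quotient map. For $x\in U\setminus K$, the valued field type of $x$ over $K\cup RV$ is determined by the elements $\rv(x-c)$ with $c\in K$. This is quantifier elimination relative to $RV$ \cite{Fl}, since polynomials over $K$ split.
\end{enumerate}
We also need the two theorems mentioned above.
\begin{enumerate}
\item[(MP)] If $W\subseteq k^n$ is constructible and is not a Boolean combination of affine subspaces, then $(k,+,W)$ defines multiplication. This is \cite{MP} for $k=\mathbb C$, and it transfers to $k$ by model completeness.
\item[(KR)] A strongly minimal additive reduct of $K$ that is not locally modular is the pure field. This is \cite[Theorem 1.3]{KR}. It is phrased there in terms of bi-interpretability, but the proof ends by showing that the two structures coincide.
\end{enumerate}

For a model $N\supseteq K$, let $\M_N$ be the additive reduct of $N$ generated by the relations of $\M$ and all scalars from $N$.
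\begin{lemma}\label{lem:scalars}
Let $X$ be definable in the valued field $K$. Then $\M$ defines $X$ if and only if $\M_N$ defines $X(N)$, and $X$ is semilinear if and only if $X(N)$ is. Also, $\M$ defines some $D_r$ if and only if $\M_N$ does.
\end{lemma}
\begin{proof}
A formula of $\M_N$, or a semilinear description, involves finitely many scalars and constants from $N$. Regard these as variables. That the formula defines $X$, or defines some $D_r$, is then a first order condition on these variables in the valued field, with parameters from $K$. Since $K\prec N$, it can be satisfied in $K$. The converse implications are clear.
\end{proof}

\begin{lemma}\label{lem:rv}
Let $K$ be maximal, and let $G$ be the group of field automorphisms fixing a given finite subset of $RV$. A closed ball whose radius is fixed by $G$ and whose $G$-orbit is finite meets $K$.
\end{lemma}
\begin{proof}
Suppose that $x+\rho\Oo$ misses $K$, and let $c\in K$ be nearest to $x$. Then $\rho<|x-c|$. Every $x'$ with $|x'-x|<|x-c|$ satisfies $\rv(x'-c')=\rv(x-c')$ for all $c'\in K$, so it is $G$-conjugate to $x$ by (F4). These elements $x'$ fill infinitely many cosets of $\rho\Oo$.
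\end{proof}

\subsection{First observations on definable subsets of the line}
\begin{definition}
A ball $\beta$ is \emph{algebraic over $a$} if there are a central ball $H$ and a finite union $Z$ of cosets of $H$ such that $Z$ is definable over $a$ and $\beta$ is one of these cosets.
\end{definition}
\noindent Central balls are $\Q$-vector spaces, so $U/H$ is torsion-free. Hence $H=\{h\mid Z+h=Z\}$, and $H$ is also definable over $a$. We write $Z(a)$ when we want to vary the parameters in the defining formula.

No ball is a finite union of proper subballs, so the indicator functions of balls are linearly independent. By (F1), each definable $Y\subseteq U$ therefore has a unique finite \emph{expansion} $1_Y=\sum n_\beta1_\beta$ with nonzero integer coefficients. This is a form of Holly's canonical decomposition \cite{Ho}. The next lemma shows that the reduct can recover it.

\begin{lemma}\label{lem:exp}
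If $Y\subseteq U$ is definable over $a$, then every ball in its expansion is algebraic over $a$.
\end{lemma}
\begin{proof}
Say the expansion has $d\geqslant1$ terms, and let $H_1\subsetneq\dots\subsetneq H_s$ be the central balls whose cosets occur. Let $g_j$ be the sum of the terms that are cosets of $H_j$, and put $f_j=g_j+\dots+g_s$.

The stabilizer of $f_j$ under translation is $H_j$. Indeed, by uniqueness of expansions, a translation fixing $f_j$ permutes the finitely many cosets occurring in $g_j$, and $U/H_j$ is torsion-free.

We show by induction that $f_j$, and hence $H_j$, is definable over $a$. This is clear for $f_1=1_Y$. Suppose it holds for some $j<s$. If $h\notin H_{j+1}$, then $f_{j+1}(x+h)-f_{j+1}(x)$ is nonzero on a whole coset of $H_{j+1}$, and so on infinitely many cosets of $H_j$. Therefore $H_{j+1}$ is the set of all $h$ for which $f_j(x+h)-f_j(x)$ is supported on at most $2d$ cosets of $H_j$. Next, $f_{j+1}(x)$ is the value that $f_j$ takes on all but at most $d$ cosets of $H_j$ in $x+H_{j+1}$. So $f_{j+1}$ is definable over $a$. It follows that the support of each $g_j$ is definable over $a$.
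\end{proof}

Applied to a subgroup $Y$, this proof shows that every definable subgroup of $U$ is a central ball. So an automorphism $\sigma$ maps balls algebraic over $a$ to balls algebraic over $\sigma a$. The lemma also gives the following criterion.
\begin{corol}\label{cor:type}
If $y$ and $y'$ lie in the same balls algebraic over $a$, then $y\equiv_a y'$.
\end{corol}

\begin{lemma}\label{lem:stable}
The following are equivalent.
\begin{enumerate}
\item $\M$ is stable.
\item $\M$ defines none of the relations $D_r$.
\item Every central ball other than $\{0\}$ and $U$ that is definable with parameters from $U$ has its radius in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $D_r$ has the order property, (1) implies (2).

Assume (3). By Corollary \ref{cor:type}, a $1$-type over a set $B$ is determined by choosing, for each of $|K|$ many central balls, at most one coset algebraic over $B$. So there are at most $(|B|+|K|)^{|K|}$ such types, and (1) follows.

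Assume that (3) fails. Then there is a family of subgroups $H_z$, definable over $K$, whose set of radii is infinite. By (F2) this set contains an interval $(s,s')$ with $s<s'$ in $\Gamma$. Put $x\preceq y$ if every $H_z$ containing $y$ contains $x$. This is equivalent to $|x|\leqslant|y|$ whenever one of $|x|,|y|$ lies in $(s,s')$. Take $y_0,y_1\in K$ with $s<|y_0|<|y_1|<s'$. The conditions $x\preceq y$ and $y_0\preceq y\preceq y_1$ define the set $y_0D_r$, where $r=|y_1/y_0|$. So (2) fails.
\end{proof}
\noindent We record three consequences.
\begin{itemize}
\item If $\M$ is stable, then so is $\M_N$, by Lemma \ref{lem:scalars}.
\item From $D_r$ one can define both $\Oo$ and $\mm$. So a reduct that fails to define one of them is stable.
\item If an open ball is definable with parameters from $U$, then $\M$ defines $\mm$: use $K\prec U$ and rescale. In the same way, a definable closed ball of nonzero radius gives $\Oo$.
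\end{itemize}

\begin{lemma}\label{lem:sm}
If $\M$ defines neither $\Oo$ nor $\mm$, then $\M$ is $\V$ or the pure field.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:exp}, $\M$ is strongly minimal, so by (KR) we may assume that it is locally modular. Then every definable set is a Boolean combination of cosets of connected definable subgroups $G\subseteq K^n$ \cite{HP}. Let $G$ have Morley rank $d$. Some coordinate projection maps $G$ onto $K^d$ with finite, hence trivial, kernel. The Zariski closure of $G$ is then an algebraic subgroup of $K^n$ of dimension $d$, that is, a linear subspace. It also projects bijectively onto $K^d$, so it equals $G$.
\end{proof}

By Lemmas \ref{lem:scalars} and \ref{lem:stable}, it suffices to prove Theorems \ref{thm:tri} and \ref{thm:six} for a maximal immediate extension of $K$. \emph{In Sections \ref{sec:centers} and \ref{sec:stable} we assume that $K=k((\Gamma))$.}

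\section{Centers of definable balls}\label{sec:centers}
Consider the following two properties of $\M$.
\begin{enumerate}
\item[$C_n$:] For all $a\in U^n$, every ball $\beta$ algebraic over $a$ meets $\spn a$.
\item[$C_n^+$:] For all $a\in U^n$ and every ball $\beta$ algebraic over $a$, the ball $\beta^+$ meets $\spn a$.
\end{enumerate}
The classification rests on two propositions.
\begin{proposition}[Centers I]\label{prop:I}
If $\M$ defines $\Oo$ and $\mm$ but not $\mu$, then $C_n$ holds for all $n$.
\end{proposition}
\begin{proposition}[Centers II]\label{prop:II}
If $\M$ is stable and defines at least one of $\Oo$ and $\mm$, then $C_n^+$ holds for all $n$. If it defines exactly one of them, then $C_n$ holds for all $n$.
\end{proposition}
Both are proved by induction on $n$. The case $n=0$ holds because $K$ is a model. In the induction step we may assume, by (F3), that $1,a_1,\dots,a_n$ are orthogonal. We may also replace $a$ by any tuple of the same type. The induction hypothesis supplies many such tuples.

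\begin{lemma}\label{lem:move}
Let $1,a_1,\dots,a_n$ be orthogonal.
\begin{enumerate}
\item Assume $C_{n-1}^+$. If $|b_i-a_i|<|a_i|$ for all $i$, then $a\equiv b$.
\item Assume $C_{n-1}$. If $1,b_1,\dots,b_n$ are orthogonal and $|b_i|=|a_i|$ for all $i$, then $a\equiv b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Change one coordinate at a time; this preserves orthogonality. Suppose we replace $a_i$ by $b_i$, and let $c$ be the tuple of the other coordinates. If a ball $\beta$ algebraic over $c$ contains exactly one of $a_i,b_i$, then its radius is at most $|b_i-a_i|$. So all points of $\beta^+$ are at distance less than $|a_i|$ from $a_i$. By orthogonality $\beta^+$ misses $\spn c$, contrary to $C_{n-1}^+$. Now apply Corollary \ref{cor:type}.

(2) Choose $\zeta_1,\dots,\zeta_n\in\Oo(U)$ whose residues are algebraically independent over the residue field of $K(a,b)$. We can pass from $a$ to $(\zeta_ia_i)_i$, and from there to $b$, by changing one coordinate at a time and keeping orthogonality. Suppose a step replaces $y$ by $y'$, and let $c$ be the tuple of the other coordinates. For $e\in\spn c$ we have $|y-e|=\max\{|y|,|e|\}=|y'-e|$. Every ball algebraic over $c$ contains such a point $e$, so Corollary \ref{cor:type} gives $y\equiv_c y'$.
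\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:I}]
Put $\gamma_i=|a_i|$, and let $\Delta$ be the divisible hull of the group generated by $\Gamma$ and the $\gamma_i$. Take $\xi_1,\dots,\xi_n$ algebraically independent over $k$, and put
\[N=k((\Delta)),\qquad E=k(\xi)^{\alg}((\Delta)).\]
By (F1) and (F2), we can embed $E$ in $U$ over $K$ so that the induced map on $\Delta$ is the identity. By Lemma \ref{lem:move}(2), we may assume that $a_i=\xi_it_{\gamma_i}$.

Suppose that $\beta$ is algebraic over $a$, as witnessed by $H$ and $Z(a)$, and that $\beta$ misses $\spn a$. The model $K(a)^{\alg}\subseteq E$ contains a point $x$ of $\beta$. After translating $Z(a)$ by an element of $\spn a$, we may assume that $0$ is a point of $\spn a$ nearest to $x$. Let $\eta t_{\gamma_0}$ be the leading term of $x$. Since $0\notin\beta$, we have $H\subseteq\gamma_0\mm$. The radius of $H$ lies in $\Delta\cup\{0\}$, so $H$ is definable over $N$ in the valued field.

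We claim that $\eta$ is algebraic over $k(\xi)$, but is not an affine function of $\xi$ over $k$. Take a nonzero $P\in K[X,Y]$ with $P(a,x)=0$. Keep the terms of $P$ whose absolute value at $(a,x)$ is maximal, and replace their coefficients by the leading coefficients. This gives a nonzero $P_0\in k[X,Y]$ with $P_0(\xi,\eta)=0$, so $\eta$ is algebraic over $k(\xi)$.

Grade $k[X,Y]$ by the torsion-free group $\Delta/\Gamma$, giving $X_i$ the degree $\gamma_i\Gamma$ and $Y$ the degree $\gamma_0\Gamma$. Then $P_0$ is homogeneous, and hence so are its factors. If $\eta=\alpha_0+\sum\alpha_i\xi_i$ with all $\alpha_i\in k$, then $Y-\alpha_0-\sum\alpha_iX_i$ is such a factor. So $\gamma_0\in\Gamma$ if $\alpha_0\neq0$, and $\gamma_0/\gamma_i\in\Gamma$ if $i\geqslant1$ and $\alpha_i\neq0$. But then
\[\eta t_{\gamma_0}=\alpha_0t_{\gamma_0}+\sum_{i=1}^n\alpha_it_{\gamma_0/\gamma_i}a_i\]
is a point of $\spn a$ nearer to $x$ than $0$. This proves the claim.

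Now consider the set
\[W=\{(\res u,\res w)\mid (u,w)\in\Oo^{n}\times\Oo,\ t_{\gamma_0}w\in Z(t_{\gamma_1}u_1,\dots,t_{\gamma_n}u_n)\}.\]
Its preimage in $\Oo^{n+1}$ is definable in $\M_N$. By (F2), $W$ is constructible over $k$, which is the residue field of $N$. It contains $(\xi,\eta)$.

We check that $\dim W\leqslant n$. Suppose that $(u,w)$ satisfies the condition above and that the coordinates of $\res u$ are algebraically independent over $k$. Then $u$ has the same valued field type over $N$ as $\xi$. So $Z(t_{\gamma_1}u_1,\dots,t_{\gamma_n}u_n)$ is a finite union of cosets of $H$, each of which meets $N(u)^{\alg}$. As $H\subseteq\gamma_0\mm$, the residue of $w$ is the residue of an element of $N(u)^{\alg}$. It is therefore algebraic over $k(\res u)$, as required.

It follows that the locus of $(\xi,\eta)$ over $k$ is an irreducible component of the Zariski closure of $W$. By the claim, it is a hypersurface but not a hyperplane. So $W$ is not a Boolean combination of affine subspaces, and by (MP) the structure $\M_N$ defines $\mu$. This contradicts Lemma \ref{lem:scalars}.
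\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
We use Lemma \ref{lem:indep} below, whose proof does not depend on the induction. If $\mm$ is not definable, there are no algebraic open balls, and $C_n$ is the same as $C_n^+$. So it is enough to prove $C_n^+$, together with $C_n$ when $\Oo$ is not definable. Let $\beta\neq U$ be algebraic over $a$, as witnessed by $H$ and $Z(a)$. By Lemma \ref{lem:stable}, the radius $\rho$ of $H$ lies in $\Gamma\cup\{0\}$.

\emph{Case 1: $\beta$ is a point, or $\Oo$ is definable.} After replacing $\beta$ by $\beta^+$, we may assume that $H=\rho\Oo$. This set is definable over $K$. Let $Z(a)$ consist of $s$ cosets of $H$.

Let $p$ be the tensor product of the generic types of the open balls $a_i+|a_i|\mm$, taken in the valued field \cite{HHM}. This global type is invariant under the group $G$ of field automorphisms fixing all $\rv(a_i)$. If $b$ realizes $p$ over a model $N\supseteq K(a)$ and $h=b-a$, then the values $|h_i|$ are multiplicatively independent over $|N^\times|$. Moreover, $|h_i|$ is smaller than $|a_i|$ but larger than every element of $|N^\times|$ below $|a_i|$.

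Choose $N$ maximal, and choose such a tuple $b$ in $U$. By Lemma \ref{lem:move}(1) we have $b\equiv a$, so $Z(b)$ also consists of $s$ cosets of $H$. These are algebraic over $h$ in the stable structure $\M_N$. By Lemma \ref{lem:indep}, applied over $N$, there are affine polynomials $\ell_1,\dots,\ell_s\in N[X]$ such that
\begin{equation}\label{eq:cover}
Z(b)=\bigcup_{j=1}^s\big(\ell_j(b)+H\big).
\end{equation}

We show that the $\ell_j$ can be chosen in $K[X]$. Call affine polynomials $\ell,\ell'\in U[X]$ equivalent if $p$ contains the formula $\ell(X)-\ell'(X)\in H$. The description of the values $|h_i|$ shows that $\ell=c+\sum\lambda_iX_i$ is equivalent to $0$ if and only if
\[|\ell(a)|\leqslant\rho\quad\text{and}\quad|\lambda_i||a_i|\leqslant\rho\ \text{ for all }i.\]
The set of all affine $\ell$ for which $p$ contains $\ell(X)\in Z(X)$ is $G$-invariant. By \eqref{eq:cover}, it consists of the $s$ classes of $\ell_1,\dots,\ell_s$.

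Let $\ell=c+\sum\lambda_iX_i$ belong to this set. Then each closed ball $\lambda_i+(\rho/|a_i|)\Oo$ has a finite $G$-orbit, so it meets $K$ by Lemma \ref{lem:rv}. Changing the $\lambda_i$ while keeping $\ell(a)$ fixed, we find an equivalent polynomial with all $\lambda_i\in K$. The $G$-conjugates of this polynomial differ only in the constant term $c$. So $c+\rho\Oo$ has a finite $G$-orbit, and we can also take $c\in K$.

Now \eqref{eq:cover} is a formula of $\M$ over $K$ that holds for $b$. It therefore holds for $a$, and $\beta$ meets $\spn a$.

\emph{Case 2: $\beta$ is not a point and $\Oo$ is not definable.} Here $C_{n-1}$ is available. All algebraic balls, other than points and $U$, are open with radius in $\Gamma$. Fix $i$, and let $c$ be the tuple of the coordinates other than $a_i$. By saturation there is $y\in U^\times$ such that
\[|y|<\gamma\iff|a_i|<\gamma\qquad\text{for all }\gamma\in\Gamma,\]
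and such that $|y|$ is not in the divisible hull of the group generated by $\Gamma$ and the $|a_j|$. (If $|a_i|\in\Gamma$, take $|y|$ just above it.) Replacing $a_i$ by $y$ preserves orthogonality.

Every ball algebraic over $c$ contains some $e\in\spn c$, and we have $|a_i-e|=\max\{|a_i|,|e|\}$ and $|y-e|=\max\{|y|,|e|\}$. So $a_i$ and $y$ lie in the same algebraic balls, and $a_i\equiv_c y$. After doing this for $i=1,\dots,n$ in turn, we may assume that the $|a_i|$ are multiplicatively independent over $\Gamma$. Lemma \ref{lem:indep} then shows that $\beta$ meets $\spn a$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\M$ be stable, and let $b\in (U^\times)^n$ be such that the values $\gamma_i=|b_i|$ are multiplicatively independent over $\Gamma$. Then every ball of nonzero radius that is algebraic over $b$ meets $\spn b$. The same holds for points, provided that $\M$ defines $\Oo$ or $\mm$ and that each $\gamma_i$ lies between two elements of $\Gamma$.
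\end{lemma}
\begin{proof}
Put $\Delta=\Gamma\gamma_1^{\Q}\cdots\gamma_n^{\Q}$, and write $q_i(\delta)$ for the exponent of $\gamma_i$ in $\delta\in\Delta$. By (F1), we can embed the model $E=k((\Delta))$ in $U$ over $K$ so that $t_{\gamma_i}=b_i$.

Suppose that $\beta$ is algebraic over $b$, as witnessed by $H$ and $Z(b)$, and misses $\spn b$. Take $x\in\beta\cap E$. The terms of $x$ indexed by $\Gamma\cup\Gamma\gamma_1\cup\dots\cup\Gamma\gamma_n$ add up to an element of $\spn b$. After a translation we may assume that $x$ has no such terms. Then $\nu=|x|$ is the distance from $x$ to $\spn b$, and
\begin{equation}\label{eq:nu}
\nu\in\Delta\setminus(\Gamma\cup\Gamma\gamma_1\cup\dots\cup\Gamma\gamma_n).
\end{equation}

If $\beta$ is a point, the additional hypotheses give a central ball, definable over $K$, whose radius is nonzero and less than $\nu$. Adding it to $Z(b)$ produces an algebraic ball around $x$ that still misses $\spn b$. So we may assume that $H$ has nonzero radius $\rho$. By Lemma \ref{lem:stable}, $\rho\in\Gamma$. We have $\rho\leqslant\nu$ because $0\notin\beta$, and hence $\rho<\nu$. By \eqref{eq:nu} we may assume that $q_1(\nu)\neq0$.

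Let $B=\gamma_1\mm$. For $h\in B\cap E$, put
\[\sigma_h\Big(\sum c_\delta t_\delta\Big)=\sum c_\delta t_\delta\,(1+h/b_1)^{q_1(\delta)},\]
where the powers are binomial series. By Neumann's lemma on Hahn series, $\sigma_h$ is a well-defined isometric field embedding $E\to E$ over $K$. It is elementary, and it maps $b$ to $(b_1+h,b_2,\dots,b_n)$. For $u,u'\in\mm$ and $q\in\Q^\times$ we have $|(1+u)^q-(1+u')^q|=|u-u'|$. Looking at the leading term, we get
\begin{equation}\label{eq:speed}
|\sigma_hz-\sigma_{h'}z|=\frac{\nu}{\gamma_1}\,|h-h'|\qquad\text{for all }z\in E\text{ with }|z|=\nu.
\end{equation}

Consider the set $Y=\{h\in U\mid x\in Z(b_1+h,b_2,\dots,b_n)\}$, which is definable with parameters. Let $x_1,\dots,x_s\in E$ represent the cosets in $Z(b)$. An element $h\in B\cap E$ lies in $Y$ if and only if $\sigma_hx_j-x\in H$ for some $j$. Since $\rho<\nu$, this forces $|x_j|=\nu$. By \eqref{eq:speed}, the solutions $h$ for a given $j$, if there are any, form a coset of the central ball $H'=(\gamma_1/\nu)H\subsetneq B$.

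So $Y\cap B$ is a nonempty finite union of cosets of $H'$. This holds in $E$, and therefore in $U$. By uniqueness of expansions, these cosets occur in the expansion of $Y$. Lemmas \ref{lem:exp} and \ref{lem:stable} now give $\rho\gamma_1/\nu\in\Gamma$, which contradicts \eqref{eq:nu}.
\end{proof}

\begin{corol}\label{cor:C}
If $\M$ defines $\Oo$ or $\mm$ but not $\mu$, then $C_n$ holds for all $n$.
\end{corol}
\begin{proof}
If $\M$ defines both, this is Proposition \ref{prop:I}. Otherwise $\M$ is stable, and Proposition \ref{prop:II} applies.
\end{proof}

\subsection{Elimination of quantifiers}
\begin{theorem}\label{thm:qe}
If $\M$ does not define $\mu$ and is not the pure field, then every set definable in $\M$ is semilinear.
\end{theorem}
\begin{proof}
The sets definable in $\V$ are semilinear. So by Lemma \ref{lem:sm} and Corollary \ref{cor:C}, we may assume $C_n$ for all $n$. By compactness, it is enough to show that $a\equiv a'$ whenever $a,a'\in U^n$ lie in the same semilinear sets over $K$.

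The same affine polynomials vanish at $a$ and at $a'$. So there is a $K$-linear bijection $f:\spn a\to\spn{a'}$ that fixes $K$ and maps $a$ to $a'$. Let $(1,e)$ be an orthogonal basis of $\spn a$, and put $e'=f(e)$. Orthogonality is expressed by the semilinear conditions $|\lambda_iu_i|\leqslant|\sum_j\lambda_ju_j|$, so $(1,e')$ is orthogonal. The tuples of values $|e|$ and $|e'|$ satisfy the same monomial inequalities over $\Gamma$. By (F2), there is a field automorphism $\tau$ with $|\tau e_i|=|e_i'|$ for all $i$. Lemma \ref{lem:move}(2) gives $e\equiv\tau e\equiv e'$, and hence $a\equiv a'$.
\end{proof}

\section{Characterization of the stable reducts}\label{sec:stable}
\begin{proposition}\label{prop:list}
Let $\M$ be stable and different from the pure field. Then $\M$ equals the structure $\mathcal S$ generated by $\V$ and by those of $\Oo$, $\mm$, $\mu$ that $\M$ defines.
\end{proposition}
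\begin{proof}
By Lemma \ref{lem:sm}, we may assume that $\M$ defines $\Oo$ or $\mm$. Note that, by Lemma \ref{lem:stable}, every central ball that $\M$ defines with parameters from $U$ is definable in $\mathcal S$ over $K$. Let $a,a'$ have the same $\mathcal S$-type, and let $f:\spn a\to\spn{a'}$ be the corresponding $\mathcal S$-elementary linear bijection. By compactness, it suffices to show that $f$ is $\M$-elementary.

We first choose a subspace $A_0\subseteq\spn a$ on which this is true. If $\M$ does not define $\mu$, put $A_0=K$. Otherwise choose a tuple $e$ in $\spn a\cap\Oo$ such that $(1,\res e)$ is a $k$-basis of $\res(\spn a\cap\Oo)$, and put $A_0=\spn e$. Then $(1,e)$ is orthogonal. As $\mathcal S$ defines the residue field, the tuples $\res e$ and $\res f(e)$ have the same field type over $k$. So there is a field automorphism $\tau$ with $\res\tau e=\res f(e)$. Proposition \ref{prop:II} and Lemma \ref{lem:move}(1) give $e\equiv\tau e\equiv f(e)$.

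Let $A$ be a subspace with $A_0\subseteq A\subseteq\spn a$. We claim:
\begin{itemize}
\item[$(*)$] every ball $\beta$ that is algebraic over $A$ and contains a point $y\in\spn a$ meets $A$.
\end{itemize}
If $\M$ does not define $\mu$, this follows from Corollary \ref{cor:C}. Otherwise $\beta^+$ contains some $c\in A$, by Proposition \ref{prop:II}. We may assume that $\beta$ is open, of radius $|\lambda|$ with $\lambda\in K$. Then $(y-c)/\lambda\in\spn a\cap\Oo$ has the same residue as some $c_0\in A_0$, and $c+\lambda c_0\in\beta$. This proves $(*)$. The same statement holds for $f(A)\subseteq\spn{a'}$.

Now suppose that $f$ is $\M$-elementary on $A$, and let $y\in\spn a$. Extend $f|_A$ to an automorphism $\sigma$ of $\M$, and let $\beta$ be algebraic over $f(A)$. If $\beta$ contains $f(y)$, apply $(*)$ to $\beta$. If it contains $\sigma y$, apply $(*)$ to $\sigma^{-1}\beta$. In both cases $\beta=f(c)+H$, where $c\in A$ and $H$ is definable in $\mathcal S$ over $K$. Therefore
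\[f(y)\in\beta\iff y\in c+H\iff\sigma y\in\beta.\]
By Corollary \ref{cor:type}, $f$ is $\M$-elementary on $A+Ky$. After finitely many steps we reach $\spn a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
In view of Proposition \ref{prop:list} and Lemma \ref{lem:stable}, it remains to show that the six structures are stable and distinct.

Take a model $E=k'((\Delta))\supseteq K$ with $k'\neq k$. Assume that $\Delta$ contains elements $1<\gamma<\delta$ that are smaller than every element of $\Gamma$ above $1$, with $\delta/\gamma\notin\Gamma$. Let $u,w\in E$ be monomials such that $1,u,w$ are orthogonal. Splitting $k'$ as a $k$-vector space and $\Delta$ into cosets of $\Gamma$, we can write $E$ as an orthogonal sum $E_0\oplus Ku\oplus Kw$ with $K\subseteq E_0$. Let $s_{u,w}$ be the $K$-linear map that fixes $E_0$ and exchanges $u$ and $w$.

For $u=t_\gamma$ and $w=t_\delta$, the map $s_{u,w}$ preserves $\Oo$ and the residue map, but none of the relations $D_r$. So $(\V,\mu)$ is stable by Lemma \ref{lem:stable}, and so are its reducts. The pure field is stable as well.

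Now let $u\in k'\setminus k$. For $w=t_{1/\gamma}$, the map $s_{u,w}$ preserves $\Oo$ but not $\mm$. For $w=t_\gamma$, it preserves $\mm$ but not $\Oo$. For $w=u^2$, it is an isometry that does not preserve $\mu$, since it maps $(u,u,u^2)$ to $(u^2,u^2,u)$. So the first five structures are distinct. The pure field differs from $\V$, and the other four structures are not strongly minimal.
\end{proof}

\subsection{On the existence of interpretable fields}
Every infinite field interpretable in the valued field $K$ is definably isomorphic to $K$ or to $k$ \cite{HR}. This reduces the last part of Theorem \ref{thm:tri} to a computation with derivatives.
\begin{proposition}\label{prop:nofield}
The structure $\Klin$ interprets no infinite field.
\end{proposition}
\begin{proof}
Suppose it does. Then there is a surjection $\pi:X\to F$, definable in the valued field, with $F=K$ or $F=k$, such that $\Klin$ defines the set
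\[R=\{(x_1,x_2,x_3,y)\in X^4\mid\pi(x_1)\pi(x_2)+\pi(x_3)=\pi(y)\}.\]
Let $\xi_1,\xi_2,\xi_3,\eta'$ be algebraically independent over $k$, and let $k'$ be the algebraic closure of the field they generate over $k$. Put $\eta=\xi_1\xi_2+\xi_3$ and $E=k'((\Gamma))$. For $\zeta\in k'$, write $k_\zeta=k(\zeta)^{\alg}$ and $E_\zeta=k_\zeta((\Gamma))\prec E$. Choose $x_i\in X(E_{\xi_i})$ and $y\in X(E_\eta)$ with $\pi(x_i)=\xi_i$ and $\pi(y)=\eta$.

Put $S=k_{\xi_1}+k_{\xi_2}+k_{\xi_3}$. We claim that $S\cap k_\eta=k$. Let $z$ lie in this intersection, write $\partial_i$ for $\partial/\partial\xi_i$, and let dots denote derivatives with respect to $\eta$. Mixed derivatives vanish on $S$, so
\[0=\partial_1\partial_3z=\xi_2\ddot z,\qquad 0=\partial_1\partial_2z=\dot z+\xi_1\xi_2\ddot z.\]
Hence $\dot z=0$ and $z\in k$. We also have $(S+k_\eta)\cap k_{\eta'}=k$.

So there is a $k$-linear bijection $g$ of $k'$ that fixes $S$ pointwise and restricts to a field isomorphism $k_\eta\to k_{\eta'}$ with $g(\eta)=\eta'$. Applied to coefficients, $g$ is a $K$-linear isometry of $E$ fixing $K$. It preserves all semilinear sets, and therefore it preserves $R$. It fixes the $x_i$, and it restricts to an isomorphism of valued fields $E_\eta\to E_{\eta'}$. Thus $(x_1,x_2,x_3,g(y))\in R$, although $\pi(g(y))=\eta'\neq\eta$. This is a contradiction.
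\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
By Theorem \ref{thm:qe}, at least one of (1), (2), (3) holds. In cases (2) and (3), $\M$ interprets an infinite field. In case (1) it does not, by Proposition \ref{prop:nofield}. Finally, (2) and (3) exclude each other because $\Oo$ is not constructible.
\end{proof}
\noindent Applying the theorem to $\Klin$ itself shows that projections of semilinear sets are semilinear.

\section{Semilinear sets: comparison with the real situation}\label{sec:compare}
Over the reals, every semialgebraic set that is not definable in the ordered vector space gives multiplication on bounded intervals \cite{MPP}. So the ordered vector space has no proper semialgebraic expansion without a field. Its valued counterpart $(\V,|x|\leqslant|y|)$ has many, and they all come from the value group. In this section $K$ is no longer assumed to be maximal.

Suppose that $\M$ defines $|x|\leqslant|y|$. Let $\M^\Gamma$ be the structure on $\Gamma$ consisting of all sets whose preimage under $|\cdot|$ is definable in $\M$. Conversely, for a reduct $\G$ of $(\Gamma,\cdot,<)$, let $K_\G$ be generated by $\V$ and the preimages of the $\G$-definable sets.

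\begin{theorem}\label{thm:gamma}
The maps $\M\mapsto\M^\Gamma$ and $\G\mapsto K_\G$ are mutually inverse bijections between
\begin{enumerate}
\item the additive reducts that define $|x|\leqslant|y|$ and interpret no infinite field, and
\item the reducts of $(\Gamma,\cdot,<)$ that define the order and all translations.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\M$ as in (1), the structure $\G=\M^\Gamma$ is as in (2), by (F2). We show that $\M=K_\G$. Passing to a maximal immediate extension does not change $\Gamma$, and by Lemma \ref{lem:scalars} it does not change $\G$. So we may assume that $K$ is maximal, and then Corollary \ref{cor:C} applies.

Let $a,a'$ have the same $K_\G$-type. As in the proof of Theorem \ref{thm:qe}, we obtain corresponding orthogonal bases $(1,e)$ of $\spn a$ and $(1,e')$ of $\spn{a'}$. By the definition of $\G$, the imaginary tuples $|e|$ and $|e'|$ have the same $\M$-type. So there is an automorphism $\sigma$ with $|\sigma e_i|=|e_i'|$ for all $i$. Since $\M$ compares absolute values, $(1,\sigma e)$ is orthogonal. Lemma \ref{lem:move}(2) gives $e\equiv\sigma e\equiv e'$. Hence $a\equiv a'$, and $\M=K_\G$.

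Now let $\G$ be as in (2). Then $K_\G$ is a reduct of $\Klin$, so it is as in (1). Let $\Delta$ be a monster model of $(\Gamma,\cdot,<)$, and let $\theta$ be an automorphism of its $\G$-structure over $\Gamma$. The map $\theta$ preserves the order and commutes with translations by $\Gamma$. Therefore $\sum c_\delta t_\delta\mapsto\sum c_\delta t_{\theta\delta}$ is an automorphism of the $K_\G$-structure on $k((\Delta))$, and it induces $\theta$ on values. So every set of $(K_\G)^\Gamma$ is invariant under all such $\theta$. Being definable in the ordered group, it is then definable in $\G$.
\end{proof}

\begin{corol}
At least continuum many additive reducts of $K$ interpret no infinite field.
\end{corol}
\begin{proof}
Let $Q$ be a subgroup of the multiplicative group of positive rationals. Equip $(\Gamma,<)$ with constants and with the order automorphisms $\gamma\mapsto c\gamma^q$, for $c\in\Gamma$ and $q\in Q$. An atomic condition on a variable compares it with a constant or with a term in another variable, or is trivial. So this structure eliminates quantifiers, by the usual argument for dense orders. Its definable unary functions are thus piecewise constant or piecewise of the given form, and the structure determines $Q$. Now apply Theorem \ref{thm:gamma}.
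\end{proof}

The assumption on the residue characteristic cannot be dropped from Theorems \ref{thm:tri} and \ref{thm:six}. If the residue characteristic is $p>0$, then
\[\Phi=\{(x,y)\in\Oo^2\mid y-x^p\in\mm\}\]
is a subgroup of $K^2$. So $(\V,\Phi)$ is an abelian structure; in particular it is stable and one-based, and it interprets no infinite field. However, $\Phi$ is not semilinear. To see this, take $x,y\in\Oo(U)$ whose residues are algebraically independent over $k$. The triples $(1,x,x^p)$ and $(1,x,y)$ are both orthogonal and consist of units, so $(x,x^p)$ and $(x,y)$ lie in the same semilinear sets. Only the first pair lies in $\Phi$.

\end{document}
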